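\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pm}{\mathbb P_m}
\newcommand{\Mm}{\mathbb M_m}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gm}[1]{\mathbin{\sharp_{#1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Iterated-mean trace divergences]
{Iterated-mean trace divergences: data processing, joint convexity,
and a problem of Hiai}
\author{Claude}
\date{Autonomous unpublished manuscript}

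\begin{document}

\begin{abstract}
For positive definite matrices $A,B$ and real parameters, consider
\[
Q(A,B)=\Tr\bigl(A^{r/2}NA^{r/2}\bigr)^s,
\qquad
N=A^{p_n}\gm{t_n}\bigl(\cdots(A^{p_1}\gm{t_1}B^q)\bigr),
\]
normalized to be homogeneous of degree one. The case $n=0$ is the
$\alpha$-$z$ R\'enyi functional, whose data-processing region was found by
Zhang. We determine the data-processing region for all real parameters when
$n\le2$. We also determine it for every $n$ when $0<t_j<1$ for all $j$, and
for every $n$ when the exponents are generic. In these cases, data processing
under quantum channels, data processing under all positive trace-preserving
maps, and joint convexity of the associated divergence are equivalent. They
hold exactly on ten explicit parameter sets. As a consequence, we solve
Hiai's concavity and convexity problem for quasi-geometric type means. For
$\alpha>1$, the function $\Tr(A^p\gm\alpha B^p)^{1/p}$ is jointly convex if
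and only if $\alpha\le2$ and $1/2\le p\le1$. The traces of the two quasi
spectral geometric means are jointly concave if and only if $\alpha=1/2$ and
$p\le1$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Mm$ for the complex $m\times m$ matrices, $\Pm$ for the positive
definite ones, and $\|\cdot\|_u$ for the Schatten $u$-norm. For $X,Y\in\Pm$
and $t,s\in\mathbb R$, put
\[
X\gm tY:=X^{1/2}\bigl(X^{-1/2}YX^{-1/2}\bigr)^tX^{1/2},
\qquad
T_s(X,Y):=\Tr\bigl(X^{1/2}YX^{1/2}\bigr)^s.
\]
A \emph{chain functional} of length $n\ge0$ is a function
\begin{equation}\label{eq:chain}
Q(A,B)=T_s(A^r,N_n),
\qquad N_0=B^q,\qquad N_j=A^{p_j}\gm{t_j}N_{j-1},
\end{equation}
with real parameters $p_j,t_j,q,r,s$. These are exactly the traces of the
nested expressions of Furuta type
\[
\Bigl(A^{a_{n+1}}\bigl(\cdots
(A^{a_1}B^qA^{a_1})^{t_1}\cdots\bigr)^{t_n}A^{a_{n+1}}\Bigr)^s.
\]
We always assume that $Q(a,b)=a^{1-\alpha}b^\alpha$ for scalars, with
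$\alpha\in\mathbb R\setminus\{0,1\}$. The corresponding trace divergence is
\[
\Phi_Q(A,B):=\frac{(1-\alpha)\Tr A+\alpha\Tr B-Q(A,B)}{\alpha(1-\alpha)}.
\]
It satisfies the \emph{data-processing inequality} (DPI) under a positive
trace-preserving (PTP) map $\Psi$ if
$\Phi_Q(\Psi(A),\Psi(B))\le\Phi_Q(A,B)$ whenever all four matrices are
positive definite. Completely positive trace-preserving maps are called CPTP.
Since $Q$ is multiplicative under tensor products, each chain functional with
DPI also yields an additive, monotone quantum R\'enyi divergence.

Short chains already contain the main examples built from matrix means. Length
zero gives the $\alpha$-$z$ functionals. Lengths one and two contain the
traces of the quasi-geometric type means
\begin{align*}
G_{\alpha,p}(A,B)&=(A^p\gm\alpha B^p)^{1/p},\\
SG_{\alpha,p}(A,B)&=\bigl((A^{-p}\gm{1/2}B^p)^\alpha A^p
 (A^{-p}\gm{1/2}B^p)^\alpha\bigr)^{1/p},\\
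\widetilde{SG}_{\alpha,p}(A,B)&=\bigl((A^{-p}\gm\alpha B^p)^{1/2}
 A^{2(1-\alpha)p}(A^{-p}\gm\alpha B^p)^{1/2}\bigr)^{1/p},
\end{align*}
where $\alpha\in(0,\infty)\setminus\{1\}$ and $p>0$.

\subsection*{Relation to recent work}
For length zero, the DPI region was conjectured by Audenaert--Datta \cite{AD}
and established by Zhang \cite{Zhang}, after partial results including
\cite{Hiai2013,CFL}. For positive maps, see Hiai--Jen\v cov\'a \cite{HJ}. In
length one, DPI is known for the maximal R\'enyi divergences of order at most
two \cite{Matsumoto}, for $\Tr(A^p\gm tB^q)^s$ with $p,q,t\in[0,1]$
\cite{Hiai2013}, and for the geodesic R\'enyi divergences of
Capel--Costa Rico of order at most two \cite{CCR}.

Hiai \cite{Hiai} asked for the joint concavity and convexity regions of the
traces of the three means above, and derived necessary conditions from
log-majorization. He also showed that neither spectral trace is jointly convex
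for $\alpha>1$ \cite[Proposition~5.19]{Hiai}. Sufficiency was left open. In
particular, apart from the lines $p=1$ and $\alpha=2$, no convexity result for
$\Tr G_{\alpha,p}$ was available \cite[Problem~5.18]{Hiai}.

For $\Tr SG_{\alpha,1}$, DPI fails when $\alpha\ne1/2$; see \cite{Hiai} and
Le--Vu--Ho--Dinh \cite{LVHD}. Vuong--Shudo--Osaka \cite{VSO}, whose paper is
the starting point of this one, showed that an alternative-mean trace
divergence satisfies DPI only if it is a multiple of the squared
Bures--Wasserstein distance. They also showed that the PTP, CPTP and convexity
formulations agree for that family. Dinh--Ibrahim--Huang--Vuong \cite{DIHV}
extended this rigidity to continuous kernels. These results concern $p=1$, and
they do not decide the case of small $p$, which Hiai's necessary conditions
allow.

The sufficiency half of our theorem combines known techniques. Complex
interpolation was applied to DPI by Beigi \cite{Beigi}, and to positive maps
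in \cite{MHR,HJ}. The variational formulas that we use are multiplicative
versions of those of Zhang \cite{Zhang,Zhang3}. Operator means have been used
before to generate monotone divergences, notably in \cite{FLO,MBV}. Singular
limits were used to find necessary conditions in length zero in
\cite{Hiai2013}.

\subsection*{Main results}
The central result is Theorem~\ref{thm:main}. After an elementary reduction of
the parameters, it lists all chain functionals with DPI in each of three
situations: the length is at most two; all $t_j$ lie in $(0,1)$; or the
numbers $0,p_1,\ldots,p_n,-r$ are distinct. It also explains the list. Call
any iterated weighted geometric mean of $I,A,B$ a \emph{weight}. In the three
situations, DPI holds if and only if
\[
Q=T_s(M_1,M_2)
\qquad\text{or}\qquad
Q=T_s(CM_1^{-1}C,M_2^{-1})
\]
for two weights $M_1,M_2$ and $C\in\{A,B\}$.

Most of the work lies in necessity. The matrix $A$ occurs several times in
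\eqref{eq:chain}, so a failure of convexity at one place could be compensated
at another. We exclude this by passing to limits in larger dimensions, in
which the occurrences become independent variables.

The classification answers Hiai's question (Theorem~\ref{thm:hiai}). DPI holds
for $\Tr G_{\alpha,p}$ exactly when
\[
0<\alpha<1,\quad 0<p\le1,
\qquad\text{or}\qquad
1<\alpha\le2,\quad \tfrac12\le p\le1.
\]
For $\Tr SG_{\alpha,p}$ and $\Tr\widetilde{SG}_{\alpha,p}$, it holds exactly
when $\alpha=1/2$ and $p\le1$.

Section~\ref{sec:reduced} reduces the parameters, and
Section~\ref{sec:weights} proves two general data-processing inequalities.
The limiting arguments are prepared in Section~\ref{sec:tests}.
Section~\ref{sec:main} contains the classification, which is applied to Hiai's
means in Section~\ref{sec:hiai}.

\section{Basic identities and reduced form}\label{sec:reduced}

For real $t,k$ and invertible $K$, we use the standard identities
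\begin{equation}\label{eq:basic}
\begin{gathered}
X\gm tY=Y\gm{1-t}X,\qquad (X\gm tY)^{-1}=X^{-1}\gm tY^{-1},\\
K(X\gm tY)K^*=(KXK^*)\gm t(KYK^*),\qquad X\gm k(X\gm tY)=X\gm{kt}Y.
\end{gathered}
\end{equation}
Writing $X\gm tY=Y^{1/2}(Y^{-1/2}XY^{-1/2})^{1-t}Y^{1/2}$, we also get
\begin{equation}\label{eq:reflect}
X\gm tY=Y(X\gm{2-t}Y)^{-1}Y=Y(Y^{-1}\gm{t-1}X^{-1})Y.
\end{equation}

For $s>0$, the function $T_s$ extends continuously to positive semidefinite
pairs and depends only on the nonzero eigenvalues of $XY$. Hence it is
symmetric, and $T_s(X,KYK^*)=T_s(K^*XK,Y)$ for rectangular $K$. If
$G=X\gm tY$, then $GX^{-1}G=X\gm{2t}Y$. Therefore \eqref{eq:reflect} gives
\begin{equation}\label{eq:flip}
\begin{aligned}
T_s(X^{-1},Z\gm kG)
&=T_s\bigl(X\gm{2t}Y,(Z\gm{2-k}G)^{-1}\bigr)\\
&=T_s\bigl(X\gm{2t}Y,\,G^{-1}\gm{k-1}Z^{-1}\bigr).
\end{aligned}
\end{equation}

\begin{definition}\label{def:reduced}
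Put $p_0:=0$ and $p_{n+1}:=-r$, and call $p_0,\ldots,p_{n+1}$ the
\emph{exponents} of \eqref{eq:chain}. The chain is \emph{reduced} if
\begin{enumerate}
\item[\rm(a)] $s>0$ and $t_j\in(0,\infty)\setminus\{1\}$ for all $j$;
\item[\rm(b)] $p_j\ne p_{j+1}$ for $0\le j\le n$;
\item[\rm(c)] $t_n\ne2$ whenever $n\ge1$ and $p_{n-1}=p_{n+1}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reduced}
Every chain functional of length $n$ equals a reduced one of length at most
$n$.
\end{proposition}

\begin{proof}
Since $\alpha=sqt_1\cdots t_n\ne0$, none of $s,q,t_j$ vanishes. Changing the
signs of $q,p_1,\ldots,p_j$ inverts $N_j$. Thus changing the signs of $q,r,s$
and all $p_j$ preserves $Q$, and we may take $s>0$. If $t_j<0$, write
\[
N_j=A^{p_j}\bigl(A^{-p_j}\gm{-t_j}N_{j-1}^{-1}\bigr)A^{p_j}.
\]
By \eqref{eq:basic}, the outer congruence passes through the later means,
shifting their exponents, and is absorbed in $A^r$. So we may take all
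$t_j>0$.

Each remaining violation lets us shorten the chain while keeping these signs.
A mean with $t_j=1$ is deleted. If $p_{j-1}=p_j$ with $j\le n$, two steps
merge by \eqref{eq:basic}; for $j=1$ this replaces $q$ by $qt_1$. If
$p_n=p_{n+1}$, then $n\ge1$ because $\alpha\ne1$, and we use
$T_s(X^{-1},X\gm tN)=T_{st}(X^{-1},N)$. If (c) fails, we use \eqref{eq:flip}
with $k=2$, whose right side is $T_s(Z^{-1},X\gm{2t}Y)$. For $n=1$ this is
$T_s(A^{-p_1},B^{2q})$.
\end{proof}

\section{Weights and data processing under positive maps}\label{sec:weights}

\begin{definition}\label{def:weight}
The \emph{weights} form the smallest class of matrix functions of $(A,B)$ that
contains $I,A,B$ and is closed under $\gm t$ for $0\le t\le1$. A weight $M$ is
homogeneous of some degree $d\in[0,1]$, and we put
\[
\|H\|_M:=\|M^{1/2}HM^{1/2}\|_{1/d},\qquad H\in\Mm.
\]
\end{definition}

If $M$ is a weight and $0\le a\le1$, then so is $M^a=I\gm aM$.

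Fix a PTP map $\Psi:\Mm\to\mathbb M_\ell$ and $A,B\in\Pm$ with positive
definite images. In this section a prime denotes evaluation at
$(\Psi(A),\Psi(B))$. The adjoint $\Psi^*$ is positive and unital. It therefore
contracts $\|\cdot\|_\infty$ (Russo--Dye), and it satisfies
$\Psi^*(H)^{-1}\preceq\Psi^*(H^{-1})$ for $H\succ0$ (Choi); see
\cite[Section~2.3]{BhatiaPD}. By duality, every PTP map contracts
$\|\cdot\|_1$. For $C\in\{A,B\}$, the Petz map
\[
\mathcal R_C(W):=C^{1/2}\Psi^*\bigl(C'^{-1/2}WC'^{-1/2}\bigr)C^{1/2}
\]
is PTP and sends $C'^{1/2}HC'^{1/2}$ to $C^{1/2}\Psi^*(H)C^{1/2}$.

We also need Stein's interpolation theorem for Schatten norms; see
\cite{Beigi}. Let $\Gamma_z$ be an entire family of linear maps between matrix
spaces, bounded on the strip $0\le\operatorname{Re}z\le1$, and let
$d_0,d_1\in[0,1]$. Suppose that $\Gamma_z$ contracts $\|\cdot\|_{1/d_i}$
whenever $\operatorname{Re}z=i$, for $i=0,1$. Then, for $0\le t\le1$, the map
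$\Gamma_t$ contracts $\|\cdot\|_{1/d}$, where $d=(1-t)d_0+td_1$.

\begin{lemma}\label{lem:contraction}
For every weight $M$ and every $H\in\mathbb M_\ell$,
\[
\|\Psi^*(H)\|_M\le\|H\|_{M'}.
\]
\end{lemma}

\begin{proof}
For $M=I$ this is the Russo--Dye theorem. For $M=C\in\{A,B\}$ it says that
$\mathcal R_C$ contracts the trace norm. Suppose that it holds for $M_0,M_1$,
and put $M_x=M_0\gm xM_1$. Define
\[
L(z):=\bigl(M_0^{-1/2}M_1M_0^{-1/2}\bigr)^{z/2}M_0^{1/2},
\qquad J_z(H):=L(z)HL(\bar z)^*.
\]
The maps $J_z$ and $J_z^{-1}$ are entire in $z$ and bounded on the strip. If
$x=\operatorname{Re}z$, then $L(z)^*L(z)=L(\bar z)^*L(\bar z)=M_x$. Polar
decomposition gives
\[
\|J_z(H)\|_u=\|M_x^{1/2}HM_x^{1/2}\|_u
\]
for every $u$. Hence $\Gamma_z:=J_z\circ\Psi^*\circ(J_z')^{-1}$ satisfies the
hypotheses of the interpolation theorem. Its conclusion at $z=t$ is the
assertion for $M_t$.
\end{proof}

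\begin{theorem}\label{thm:weights}
Let $M_1,M_2$ be weights of degrees $d_1,d_2$. Put $d=d_1+d_2$ and $e=2-d$.
\begin{enumerate}
\item[\rm(a)] If $d>0$, then $T_{1/d}(M_1,M_2)$ does not decrease under PTP
maps.
\item[\rm(b)] If $e>0$ and $C\in\{A,B\}$, then
$T_{1/e}(CM_1^{-1}C,M_2^{-1})$ does not increase under PTP maps.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have
\begin{equation}\label{eq:var1}
T_{1/d}(M_1,M_2)^d=\|M_1^{1/2}M_2^{1/2}\|_{2/d}^2
=\min_{H\succ0}\|H\|_{M_1}\|H^{-1}\|_{M_2}.
\end{equation}
Indeed, H\"older's inequality for the product
$(M_1^{1/2}H^{1/2})(H^{-1/2}M_2^{1/2})$ gives one direction. With
$W=M_1^{1/2}M_2M_1^{1/2}$, the choice $H=M_1^{-1/2}W^{d_1/d}M_1^{-1/2}$ makes
the two factors equal to $(\Tr W^{1/d})^{d_1}$ and $(\Tr W^{1/d})^{d_2}$, so
equality is attained.

Let $H$ be optimal in \eqref{eq:var1} for $M_1',M_2'$. Choi's inequality and
Lemma~\ref{lem:contraction} give
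\[
T_{1/d}(M_1,M_2)^d
\le\|\Psi^*(H)\|_{M_1}\|\Psi^*(H^{-1})\|_{M_2}
\le T_{1/d}(M_1',M_2')^d.
\]

(b) Put $W=M_1^{-1/2}CM_2^{-1/2}$, so that the quantity in question is
$\tau:=\Tr|W|^{2/e}$. Then
\begin{equation}\label{eq:var2}
\tau^e=\max_{H_1,H_2\succ0}
\frac{\|H_1^{1/2}CH_2^{1/2}\|_1^2}{\|H_1\|_{M_1}\|H_2\|_{M_2}}.
\end{equation}
The quotient is at most $\tau^e$ by H\"older's inequality for the product
$(H_1^{1/2}M_1^{1/2})W(M_2^{1/2}H_2^{1/2})$. For
\[
H_1=M_1^{-1/2}|W^*|^{2d_1/e}M_1^{-1/2},
\qquad
H_2=M_2^{-1/2}|W|^{2d_2/e}M_2^{-1/2},
\]
the numerator is $\tau^2$ and the denominator is $\tau^d$. This proves
\eqref{eq:var2}.

Now observe that
\[
\|H_1^{1/2}CH_2^{1/2}\|_1=T_{1/2}(C^{1/2}H_1C^{1/2},C^{1/2}H_2C^{1/2}).
\]
Part (a), with the two variables as weights, says that $T_{1/2}$ does not
decrease under PTP maps. Applying this to $\mathcal R_C$ yields
\[
\|H_1^{1/2}C'H_2^{1/2}\|_1\le\|\Psi^*(H_1)^{1/2}C\,\Psi^*(H_2)^{1/2}\|_1.
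\]
So passing from $H_i$ in the primed problem \eqref{eq:var2} to $\Psi^*(H_i)$
in the unprimed one does not decrease the numerator. By
Lemma~\ref{lem:contraction}, it does not increase the denominator.
\end{proof}

\section{Boundary limits and convexity tests}\label{sec:tests}

We treat a \emph{concave case} and a \emph{convex case} together. A continuous
nonnegative function of finitely many positive definite variables is
\emph{admissible} if it is jointly concave in the first case and jointly
convex in the second. Admissibility survives affine substitutions, freezing of
variables, multiplication by positive constants, and pointwise limits. We
discard positive constant factors without comment. All hypotheses are imposed
in every matrix size.

A variable in which the function is homogeneous is called \emph{leading} if we
are in the convex case and its degree is positive.

\begin{lemma}\label{lem:degrees}
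Let $f\not\equiv0$ be admissible and homogeneous in each variable. In the
concave case, $f$ is increasing in each variable, so all degrees are
nonnegative. In the convex case, $f$ is decreasing in each variable of
negative degree, and at most one variable is leading.
\end{lemma}

\begin{proof}
Fix all variables but one, let $H\succ0$, and put $g(\lambda)=f(X+\lambda H)$
for $\lambda\ge0$. If $g$ is concave, it is increasing because it is
nonnegative. If $g$ is convex and the degree $d$ is negative, it is decreasing
because $g(\lambda)=\lambda^df(H+X/\lambda)\to0$ as $\lambda\to\infty$.
Finally, scaling two leading variables would give a convex function
$y^{d_1}z^{d_2}$ with $d_1,d_2>0$. This is impossible, since that function
vanishes at both ends of the segment from $(1,0)$ to $(0,1)$.
\end{proof}

\subsection{Compressions and independent variables}

For $t>0$, the formula for $X\gm tY$ is continuous on $X\succ0$, $Y\succeq0$.
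If $V$ is an injective matrix and $Y\succ0$, then
\begin{equation}\label{eq:compress}
X\gm t(VYV^*)=V\bigl((V^*X^{-1}V)^{-1}\gm tY\bigr)V^*.
\end{equation}
This follows from $(WW^*)^t=W(W^*W)^{t-1}W^*$ with $W=X^{-1/2}VY^{1/2}$.
Together with \eqref{eq:basic} and \eqref{eq:reflect}, it gives three limits
for a vector $x\ne0$:
\begin{alignat}{2}
X\gm tY&\to\ip{x}{X^{-1}x}^{t-1}xx^*
 &\qquad&\text{as }Y\to xx^*,\quad t>0,\label{eq:L1}\\
X\gm tY&\to\ip{x}{Y^{-1}x}^{-t}xx^*
 &&\text{as }X\to xx^*,\quad t<1,\label{eq:L2}\\
X\gm tY&\to\ip{x}{Yx}^{t-2}\,Yxx^*Y
 &&\text{as }X^{-1}\to xx^*,\quad t>1.\label{eq:L3}
\end{alignat}

The next lemma says that compressions of different powers of one matrix are
asymptotically unrelated.

\begin{lemma}\label{lem:independent}
Let $c$ run over a finite set of nonzero real numbers, and let $K_c$ be
$m_c\times m$ matrices. For large $\lambda$ there are isometries $V_\lambda$,
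with domain $\mathbb C^m$, such that for all $A_c\in\mathbb P_{m_c}$ the
matrix $A(\lambda)=I_m\oplus\bigoplus_c\lambda^cA_c$ satisfies
\[
\lambda^{-c^2/2}\,V_\lambda^*A(\lambda)^cV_\lambda\longrightarrow
K_c^*A_c^cK_c\qquad(\lambda\to\infty)
\]
for every $c$.
\end{lemma}

\begin{proof}
Let $V_\lambda$ be the block column with entries $W_\lambda$ and
$\lambda^{-c^2/4}K_c$, where
$W_\lambda=(I-\sum_c\lambda^{-c^2/2}K_c^*K_c)^{1/2}$. Then
\[
\lambda^{-c^2/2}V_\lambda^*A(\lambda)^cV_\lambda
=\lambda^{-c^2/2}W_\lambda^2+\sum_b\lambda^{-(b-c)^2/2}K_b^*A_b^cK_b,
\]
and only the term $b=c$ survives.
\end{proof}

Given a reduced chain, choose a variable $A_c$ and a fixed invertible matrix
$K_c$ for each nonzero value $c$ of its exponents. Put $D_c=K_cA_c^cK_c^*$ and
$D_0=I$. The \emph{separated functional} is
\begin{equation}\label{eq:separated}
T_s(D_{-r}^{-1},N_n),\qquad N_0=B^q,\qquad N_j=D_{p_j}\gm{t_j}N_{j-1}.
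\end{equation}
Equal exponents still share a variable. We take $K_c=I$ unless stated
otherwise. The value of \eqref{eq:separated} does not change if one congruence
is applied to $N_0$ and to all $D_c$, including $D_0$.

\begin{proposition}\label{prop:separation}
If $Q$ is admissible, then so is every separated functional.
\end{proposition}

\begin{proof}
Let $V$ be an isometry. Substitute $VBV^*+\varepsilon^{1/q}(I-VV^*)$ for $B$
and let $\varepsilon\downarrow0$. Then $N_0\to VB^qV^*$. By
\eqref{eq:compress}, the limit of $Q$ is \eqref{eq:separated} with
$D_c=(V^*A^{-c}V)^{-1}$. Now apply Lemma~\ref{lem:independent} to the powers
$-c$ and the matrices $K_c^{-1}$. The powers of $\lambda$ factor out, because
\eqref{eq:separated} is homogeneous in each $D_c$.
\end{proof}

To separate equal exponents we shall need one more device. For two families of
positive definite matrices, write $P\sim R$ if $R^{-1/2}PR^{-1/2}\to I$. This
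equivalence relation is preserved by congruences. It is also preserved by
$\gm t$ for $0\le t\le1$, since that mean is monotone and homogeneous
\cite{KA}. If $P=P_1\oplus\mu P_2$ with $P_1,P_2$ fixed, then
\begin{equation}\label{eq:triangular}
LPL^*\sim P
\quad\text{for}\quad
L=\begin{pmatrix}I&0\\J&I\end{pmatrix},\ \mu\to\infty,
\quad\text{or}\quad
L=\begin{pmatrix}I&J\\0&I\end{pmatrix},\ \mu\to0,
\end{equation}
because $P^{-1/2}LP^{1/2}\to I$ in both cases.

\subsection{Two one-variable tests}

\begin{lemma}\label{lem:power}
Let $a\gamma\ne0$, and suppose that $B\mapsto\ip{x}{B^ax}^\gamma$ is
admissible for every $x\ne0$. If $B$ is not leading, then $|a|\le1$. If $B$ is
leading, then $1\le a\le2$ and $\gamma>0$.
\end{lemma}

\begin{proof}
If $B$ is not leading, Lemma~\ref{lem:degrees} shows that $B\mapsto B^a$
preserves or reverses the operator order. Hence $|a|\le1$.

Let $B$ be leading, so that $a\gamma>0$. Taking $B=\diag(y,1)$ and
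$x=(1,1)^T$ shows that $(y^a+1)^\gamma$ is convex on $(0,\infty)$. For $a<0$
this function is bounded and strictly increasing. For $0<a<1$ its derivative
tends to $+\infty$ at $0$. Thus $a\ge1$ and $\gamma>0$.

Suppose that $a>1$. For $S=\diag(1,\theta)$ and
$H=\left(\begin{smallmatrix}y&z\\z&w\end{smallmatrix}\right)\succ0$, the limit
\eqref{eq:L3} gives
\begin{equation}\label{eq:graded}
S^{-1}(SHS)^aS^{-1}=S^{-2}\gm aH\longrightarrow
y^{a-2}\begin{pmatrix}y^2&yz\\yz&z^2\end{pmatrix}
\qquad(\theta\downarrow0).
\end{equation}
Take $B=SHS$ and $x=e_2$. Since $w$ can be arbitrarily large,
$(y^{a-2}z^2)^\gamma$ is jointly convex for $y,z>0$. Lemma~\ref{lem:degrees}
gives $a\le2$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $t,k>0$, $t\ne1$, and $q\gamma\ne0$. Suppose that
\[
B\longmapsto\ip{u}{(D\gm tB^q)^ku}^\gamma
\]
is admissible for all $D\succ0$ and $u\ne0$.
\begin{enumerate}
\item[\rm(a)] If $B$ is not leading, then $t<1$, $k\le1$, and $|q|\le1$.
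\item[\rm(b)] If $B$ is leading, then $1<t\le2$, $q=k=1$, and $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:degrees}, and replace $B$ by $B^{-1}$ if $q<0$. With
$Y=B^{|q|}$, we find that $B\mapsto(D\gm tY)^k$ preserves the operator order
for every $D$.

If $t>1$, then \eqref{eq:L3} produces an order-preserving map whose value at
$B$ is a positive multiple of $Yxx^*Y$. For $x=(1,1)^T$, its values at $I$ and
at $\diag(1,2)$ are rank-one matrices with different ranges, so they are not
comparable. Hence $t<1$. Now \eqref{eq:L2} shows that $B\mapsto B^{-|q|}$
reverses the order, so $|q|\le1$.

Suppose that $k>1$. Take a real $D\in\mathbb P_2$ with $D_{12}\ne0$, and put
$G_\varepsilon=D\gm t\diag(1,\varepsilon)$. Order preservation gives
$G_\varepsilon^k\succeq G_0^k$, where $G_0=ge_1e_1^*$ with $g>0$. The matrix
$D^{-1/2}\diag(1,\varepsilon)D^{-1/2}$ is an $O(\varepsilon)$ perturbation of
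a rank-one matrix with kernel $\mathbb CD^{1/2}e_2$. Its small eigenvalue is
asymptotic to a positive multiple of $\varepsilon$. As $t<1$, it follows that
\[
G_\varepsilon=G_0+\varepsilon^tww^*+o(\varepsilon^t),
\]
where $w$ is a positive multiple of $De_2$. In particular, $w_1w_2\ne0$. The
function $|y|^k$ is continuously differentiable on $\mathbb R$, so the
Daleckii--Krein formula \cite[Theorem~V.3.3]{BhatiaMA} gives
\[
\varepsilon^{-t}(G_\varepsilon^k-G_0^k)\longrightarrow
g^{k-1}\begin{pmatrix}kw_1^2&w_1w_2\\w_1w_2&0\end{pmatrix}.
\]
The limit is not positive semidefinite, a contradiction.

(b) Taking $D=I$ in Lemma~\ref{lem:power} gives $q,\gamma>0$. If $t<1$, then
\eqref{eq:L2} shows that $\ip{x}{B^{-q}x}^{-tk\gamma}$ is admissible with $B$
leading, contrary to Lemma~\ref{lem:power}. So $t>1$, and \eqref{eq:L3} yields
the admissible function
\[
\Bigl(\ip{x}{B^qx}^{k(t-2)}\ip{x}{B^{2q}x}^{k-1}|\ip{u}{B^qx}|^2\Bigr)^\gamma.
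\]
Substitute $B=B_0\oplus B_3$, $x=x_0\oplus\varepsilon x_3$ and
$u=0\oplus\varepsilon^{-1}u_3$, and let $\varepsilon\downarrow0$. Then apply
Lemma~\ref{lem:independent} to $B_0$, with $m=1$ and the powers $q,2q$. We
obtain the admissible function
\[
\Bigl(\ip{x_1}{B_1^qx_1}^{k(t-2)}\ip{x_2}{B_2^{2q}x_2}^{k-1}
|\ip{u_3}{B_3^qx_3}|^2\Bigr)^\gamma
\]
of three variables, for arbitrary nonzero vectors.

The variable $B_3$ is leading, so $B_1$ and $B_2$ are not. In particular,
$t\le2$. Taking $u_3=x_3$ in Lemma~\ref{lem:power} gives $q\ge1$. If $k\ne1$,
the same lemma applied to $B_2$ would give $2q\le1$. Hence $k=1$. Finally, if
$q>1$, take $u_3=e_1$ and $x_3=e_2$. Then \eqref{eq:graded} shows that
$(y^{q-1}z)^{2\gamma}$ is jointly convex, contrary to
Lemma~\ref{lem:degrees}.
\end{proof}

\section{Exact data processing}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $Q$ be a reduced chain functional of length $n$. Assume that $n\le2$, or
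that all $t_j<1$, or that the exponents $0,p_1,\ldots,p_n,-r$ are distinct.
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Phi_Q$ satisfies DPI under all PTP maps.
\item[\rm(ii)] $\Phi_Q$ satisfies DPI under all CPTP maps.
\item[\rm(iii)] $\Phi_Q$ is jointly convex in every matrix size.
\item[\rm(iv)] The parameters lie in one of the following sets.
\begin{enumerate}
\item[\rm(R1)] All $t_j<1$, and $p_1,\ldots,p_n,q,r\in[0,1]$.
\item[\rm(R2)] All $t_j<1$, $\ p_1,\ldots,p_n,q\in[-1,0]$, $\ r\in[1,2]$.
\item[\rm(R3)] $n=0$, $\ q\in[1,2]$, $\ r\in[-1,0]$.
\item[\rm(R4)] $n=1$, $\ t_1\in(1,2]$, $\ p_1\in[0,1]$, $\ q=1$,
 $\ r\in[-1,0]$.
\item[\rm(R5)] $n=1$, $\ r=0$, $\ t_1\in(1,2)$, $\ p_1\in[0,1]$,
 $\ q\in[\frac12,1]$.
\item[\rm(R6)] $n=1$, $\ r=0$, $\ t_1\in(2,3]$, $\ p_1=-1$,
 $\ q\in[-\frac12,0]$.
\item[\rm(R7)] $n=2$, $\ r=-p_1$, $\ t_1\le\frac12$, $\ t_2\in(2,3]$,
 $\ p_1,q\in[0,1]$, $\ p_2=0$.
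\item[\rm(R8)] $n=2$, $\ r=-p_1$, $\ t_1\le\frac12$, $\ t_2\in(2,3]$,
 $\ p_1,q\in[-1,0]$, $\ p_2=-1$.
\item[\rm(R9)] $n=2$, $\ r=-p_1$, $\ t_1\in[\frac12,1)$, $\ t_2\in(1,2)$,
 $\ p_1,p_2\in[0,1]$, $\ q=1$.
\item[\rm(R10)] $n=2$, $\ r=-p_1=1$, $\ t_1\in(1,\frac32]$, $\ t_2\in(1,2)$,
 $\ p_2=0$, $\ q\in[-\frac12,0]$.
\end{enumerate}
\item[\rm(v)] There are weights $M_1,M_2$ such that $Q=T_s(M_1,M_2)$, or
$Q=T_s(CM_1^{-1}C,M_2^{-1})$ with $C\in\{A,B\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
${\rm(iv)}\Rightarrow{\rm(v)}$. The table gives the weights. Rows without an
entry for $C$ have the form $T_s(M_1,M_2)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
 &C&M_1&M_2\\ \hline
{\rm R1}& &A^r&N_n\\
{\rm R2}&A&A^{2-r}&N_n^{-1}\\
{\rm R3}&B&B^{2-q}&A^{-r}\\
{\rm R4}&B&A^{p_1}\gm{2-t_1}B&A^{-r}\\
{\rm R5}&B&B^{2-2q}&A^{p_1}\gm{2-t_1}B^q\\
{\rm R6}&A&B^{-q}\gm{3-t_1}A&B^{-2q}\\
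{\rm R7}& &A^{p_1}\gm{2t_1}B^q&N_1^{t_2-2}\\
{\rm R8}&A&N_1^{-1}\gm{3-t_2}A&A^{-p_1}\gm{2t_1}B^{-q}\\
{\rm R9}&B&A^{p_1}\gm{2-2t_1}B&A^{p_2}\gm{2-t_2}N_1\\
{\rm R10}&A&B^{-q}\gm{3-2t_1}A&B^{-2q}\gm{2-t_2}(B^{-q}\gm{t_1-1}A)
\end{array}
\]
Rows R1--R3 are immediate, and rows R4--R6 follow from \eqref{eq:reflect}.
Rows R7--R9 follow from \eqref{eq:flip} and \eqref{eq:reflect}. For R10, put
$Y=B^q$. Then \eqref{eq:flip} gives $Q=T_s(A^{-1}\gm{2t_1}Y,N_1^{t_2-2})$,
while \eqref{eq:basic} and \eqref{eq:reflect} give
\[
A^{-1}\gm{2t_1}Y=YAM_1^{-1}AY,
\qquad
Y^{-1}N_1^{2-t_2}Y^{-1}=Y^{-2}\gm{2-t_2}(Y^{-1}N_1Y^{-1})=M_2.
\]

${\rm(v)}\Rightarrow{\rm(i)}$. Since $Q$ has total degree one, $s$ is the
index that occurs in Theorem~\ref{thm:weights}. In the first form, $Q$ has
nonnegative degree in both variables, so $\alpha(1-\alpha)>0$. In the second,
it has nonpositive degree in the variable other than $C$, so
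$\alpha(1-\alpha)<0$. In both cases Theorem~\ref{thm:weights} gives (i).

${\rm(i)}\Rightarrow{\rm(ii)}\Rightarrow{\rm(iii)}$. The first implication is
trivial. For the second, $\Phi_Q$ is additive over direct sums and homogeneous
of degree one. Apply DPI to the pair $\lambda A_1\oplus(1-\lambda)A_2$,
$\lambda B_1\oplus(1-\lambda)B_2$ and the partial trace that adds the diagonal
blocks.

${\rm(iii)}\Rightarrow{\rm(iv)}$. Now $Q$ is admissible, in the concave case
if $0<\alpha<1$ and in the convex case otherwise. By
Proposition~\ref{prop:separation}, so is the separated functional. Its degrees
add up to one, so in the convex case exactly one of its variables is leading.
Under the hypothesis of the theorem, the following five cases are exhaustive.

\smallskip
\emph{Case 1: $n=0$.}
Letting $B^q\to xx^*$ or $A^r\to xx^*$ gives the admissible functions
$\ip{x}{A^rx}^s$ and $\ip{x}{B^qx}^s$. Lemmas~\ref{lem:degrees} and
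\ref{lem:power} yield R1, R2 or R3.

\smallskip
\emph{Case 2: $n\ge1$ and all $t_j<1$.}
We first show that
\begin{equation}\label{eq:free}
T_s(C^r,N_n)
\end{equation}
is admissible, where $N_n$ is as in \eqref{eq:separated} and $C$ is a further
independent variable. This is Proposition~\ref{prop:separation}, unless
$r\ne0$ and $-r$ is one of $p_1,\ldots,p_n$. Assume the latter, and let
$i\le n$ be the last index with $p_i=-r$. Then $i<n$, because the chain is
reduced.

Work with $2\times2$ block matrices, and put $S=I\oplus\lambda^{1/2}I$. In
\eqref{eq:separated} take $K_{-r}=S$, and write $X=A_{-r}^{-r}$. Replace every
other $A_c$ by $A_c\oplus I$, and replace $B$ by
$B\oplus\lambda^{(y_0+1)/q}I$, with $y_0$ to be chosen. After congruence by
$S^{-1}$, the data are
\[
D_{-r}=X,\qquad
D_c=A_c^c\oplus\lambda^{-1}I\quad(c\ne-r),\qquad
N_0=B^q\oplus\lambda^{y_0}I,
\]
where $A_0^0$ means $I$. Define $y_j=t_jy_{j-1}$ if $p_j=-r$, and
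$y_j=t_jy_{j-1}-(1-t_j)$ otherwise. Then $y_n=t_{i+1}\cdots t_n(y_i+1)-1$.
Choose $y_0$ so that $y_i$ is positive and so small that $y_n<0$. The
recursion shows that $y_0,\ldots,y_i$ are all positive.

We claim that, as $\lambda\to\infty$,
\[
N_j\sim P_j\oplus\lambda^{y_j}R_j.
\]
Here $P_j$ and $R_j$ do not depend on $\lambda$, and $P_j$ is the chain built
from $B^q$ and the $A_c^c$, with the block $X_{11}$ in place of $D_{-r}$. The
induction step is clear when $p_j\ne-r$. When $p_j=-r$, write
$X=L(X_{11}\oplus\widehat X)L^*$, with $\widehat X$ the Schur complement and
$L$ lower triangular as in \eqref{eq:triangular}. Since $y_{j-1},y_j>0$, two
applications of \eqref{eq:triangular} give
\begin{align*}
N_j&=L\bigl((X_{11}\oplus\widehat X)\gm{t_j}(L^{-1}N_{j-1}L^{*-1})\bigr)L^*\\
&\sim(X_{11}\gm{t_j}P_{j-1})\oplus\lambda^{y_j}(\widehat X\gm{t_j}R_{j-1}).
\end{align*}
This proves the claim.

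As $y_n<0$, the functional converges to $T_s((X^{-1})_{11},P_n)$. The variable
$A_{-r}$ enters this limit only through $V^*A_{-r}^{\,r}V$ and
$V^*A_{-r}^{-r}V$, where $V$ is the inclusion of the first block. After a
unitary change of that variable, $V$ can be any isometry.
Lemma~\ref{lem:independent} for the powers $\pm r$ now shows that
\eqref{eq:free} is admissible.

Let $B^q\to xx^*$ in \eqref{eq:free}. By \eqref{eq:L1}, the limit is
\[
\ip{x}{C^rx}^s\prod_c\ip{x}{A_c^{-c}x}^{-\gamma_c},
\]
where $c$ runs over the nonzero values of $p_1,\ldots,p_n$. Every $\gamma_c$
is positive, since all $t_j<1$. Alternatively, let $D_{p_1}$ decrease to
$xx^*$. Operator means are continuous along decreasing sequences \cite{KA}, and
$xx^*\gm t(\nu xx^*)=\nu^txx^*$. Hence \eqref{eq:L2} and \eqref{eq:L1} give
the admissible function $\ip{x}{B^{-q}x}^{-st_1\cdots t_n}$ of $B$.

By Lemma~\ref{lem:power}, neither $B$ nor any $A_c$ is leading, and
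$|q|,|p_j|\le1$ for $1\le j\le n$. In the concave case all degrees are
nonnegative and $|r|\le1$, which is R1. In the convex case $C$ must be
leading, which gives R2.

\smallskip
\emph{Case 3: some $t_j>1$, and $-r\notin\{0,p_1,\ldots,p_n\}$.}
Letting $D_{-r}^{-1}\to uu^*$ shows that $\ip{u}{N_nu}^s$ is admissible.

If $n=1$, Lemma~\ref{lem:mean} shows that $B$ is leading, $q=1$, and
$t_1\le2$. The other two variables then have negative degree. Letting
$B\to xx^*$ in \eqref{eq:separated} gives
\[
\ip{x}{A_{-r}^{\,r}x}^s\ip{x}{A_{p_1}^{-p_1}x}^{(t_1-1)s},
\]
and Lemma~\ref{lem:power} yields R4.

If $n=2$ and $p_2=0$, Lemma~\ref{lem:mean} with $k=t_2\ne1$ forces
$t_1,t_2<1$, contrary to our assumption.

Otherwise $n\ge2$ and the exponents are distinct. Let $j$ be the last index
with $t_j>1$, and freeze $D_{p_i}=I$ for all $i\in\{1,\ldots,n\}$ other than
$j$. Lemma~\ref{lem:mean}, with $k=t_{j+1}\cdots t_n$, shows that $B$ is
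leading and $k=1$. Hence $j=n$. Now freeze instead $B$ and
$D_{p_1},\ldots,D_{p_{n-2}}$ at $I$. Then $N_{n-1}$ is a nonzero power of
$A_{p_{n-1}}$, and the same lemma shows that this variable is leading too. This
contradicts Lemma~\ref{lem:degrees}.

\smallskip
\emph{Case 4: some $t_j>1$, $r=0$, and $n\le2$.}
If $n=1$, then $t_1\ne2$, and \eqref{eq:reflect} gives
\[
Q(A,B)=T_s\bigl(B^{2q},B^{-q}\gm{t_1-1}A^{-p_1}\bigr).
\]
This is a reduced chain in $(B,A)$ with distinct exponents $0,-q,-2q$. By
Cases 2 and 3, its parameters lie in R1, R2 or R4. The first is impossible,
because $-q$ and $2q$ have opposite signs. The other two translate into R5 and
R6.

If $n=2$, then $0,p_1,p_2$ are distinct. The separated functional is
$\Tr(Z\gm{t_2}G)^s$, where $G=D\gm{t_1}B^q$ and $D,Z$ are independent. Suppose
that $t_2<1$, so that $t_1>1$. Letting $Z\to uu^*$ gives
$\ip{u}{(D^{-1}\gm{t_1}B^{-q})u}^{-t_2s}$, which Lemma~\ref{lem:mean}
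excludes.

Suppose that $t_2>1$. Letting $Z^{-1}\to uu^*$ gives
\[
\bigl(\ip{u}{G^2u}\ip{u}{Gu}^{t_2-2}\bigr)^s.
\]
Append constant scalar blocks to $D$ and $B$ so that $G$ becomes
$G\oplus\varepsilon$, and replace $u$ by $u\oplus\varepsilon^{-3/4}$. The two
inner products increase by $\varepsilon^{1/2}$ and $\varepsilon^{-1/2}$,
respectively. As $\varepsilon\downarrow0$ we obtain $\ip{u}{G^2u}^s$, which
Lemma~\ref{lem:mean} also excludes.

\smallskip
\emph{Case 5: some $t_j>1$, $n=2$, and $r=-p_1$.}
Write $(p,b,t,k)=(p_1,p_2,t_1,t_2)$, so that $k\ne1,2$. The separated
functional is the left side of \eqref{eq:flip}, with
\[
X=KA_p^pK^*,\qquad Y=B^q,\qquad G=X\gm tY,\qquad Z=D_b.
\]
The choice $Z=I$ is always allowed, and $Z$ is arbitrary if $b\ne0$. The
degrees of $A_p$, $A_b$ and $B$ are, respectively,
\begin{equation}\label{eq:three-degrees}
sp\bigl(k(1-t)-1\bigr),\qquad sb(1-k),\qquad sqtk.
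\end{equation}

\emph{Suppose first that $t>1$.} Let $X^{-1}\to xx^*$. By \eqref{eq:L3} and
\eqref{eq:L1}, the limit is
\begin{equation}\label{eq:five-a}
\bigl(\ip{x}{Yx}^{k(t-2)+2}\ip{Yx}{Z^{-1}Yx}^{k-1}\bigr)^s.
\end{equation}
For $Z=I$, Lemma~\ref{lem:independent} turns this into
\begin{equation}\label{eq:five-b}
\bigl(\ip{x_1}{B_1^qx_1}^{k(t-2)+2}\ip{x_2}{B_2^{2q}x_2}^{k-1}\bigr)^s.
\end{equation}
Assume that $k<1$. Then $k(t-2)+2>0$, so $B_1$ and $B_2$ have degrees of
opposite signs. We are thus in the convex case, and one of them is leading.
But Lemma~\ref{lem:power} shows that $B_2$ is not leading, hence that
$|2q|\le1$, and hence that $B_1$ is not leading either. Therefore $k>1$.

Next, take $Z=I$, freeze $B$, and apply the congruence by $K^{-1}$. This shows
that \eqref{eq:flip} is admissible in $A$ for $X=A^p$ and arbitrary fixed
$Y,Z$. Letting $Z^{-1}\to zz^*$ gives
\[
\bigl(\ip{z}{(A^p\gm{2t}Y)z}\ip{z}{(A^p\gm tY)z}^{k-2}\bigr)^s.
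\]
Replace $A,Y,z$ by $A\oplus\varepsilon^{-1/p}a$, $Y\oplus1$ and
$z\oplus\varepsilon^{-t/2}$, where $a>0$ is a new variable. The two inner
products increase by $\varepsilon^{t-1}a^{p(1-2t)}$ and
$\varepsilon^{-1}a^{p(1-t)}$, respectively. Letting $\varepsilon\downarrow0$
and using \eqref{eq:reflect}, we obtain the admissible function
\[
\ip{Yz}{(Y^{-1}\gm{2t-1}A^{-p})Yz}^s\,a^{p(1-t)(k-2)s}.
\]
Since $2t-1>1$, Lemma~\ref{lem:mean} shows that $A$ is leading, $p=-1$, and
$t\le3/2$. Then $a$ is not leading, so $k<2$.

By \eqref{eq:three-degrees}, $A_p$ is the leading variable of the separated
functional. Thus $q<0$, and Lemma~\ref{lem:power} applied to $B_2$ in
\eqref{eq:five-b} gives $q\ge-1/2$. If $b\ne0$, let $Z^{-1}\to uu^*$ in
\eqref{eq:five-a}, with $x=(1,1)^T$ and $u=(1,-1)^T$. The limit is decreasing
in $B$ by Lemma~\ref{lem:degrees}. Yet it vanishes at $I$ and is positive at
$\diag(1,2)$. Hence $b=0$, and we have R10.

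\emph{Suppose now that $t<1$,} so that $k>1$. Take $Z=I$ and put
\[
S=I\oplus\theta I,\qquad E=\begin{pmatrix}I&I\\0&I\end{pmatrix},\qquad K=SE.
\]
Substitute $A_p=\varepsilon^{1/p}A_1\oplus A_2$ and
$B=B_1\oplus(\theta^2\eta)^{1/q}B_2$, where $A_1,A_2,B_1,B_2$ now denote four
new variables of equal size. After congruence by $S^{-1}$, we have
\[
X=E(\varepsilon A_1^p\oplus A_2^p)E^*,\qquad
Y=B_1^q\oplus\eta B_2^q,\qquad Z^{-1}=S^2.
\]
By \eqref{eq:flip} and \eqref{eq:compress}, the limit as $\theta\downarrow0$
is $T_s\bigl((GX^{-1}G)_{11},(G_{11})^{k-2}\bigr)$.

Now let $\varepsilon^{1-t}=\eta^t=\mu\downarrow0$, and put
$G_i=A_i^p\gm tB_i^q$. By \eqref{eq:triangular}, $E^{-1}YE^{*-1}\sim Y$.
Consequently,
\[
\mu^{-1}G\longrightarrow E(G_1\oplus G_2)E^*,
\qquad
\varepsilon\mu^{-2}GX^{-1}G\longrightarrow E(G_1A_1^{-p}G_1\oplus0)E^*.
\]
Thus $T_s(A_1^p\gm{2t}B_1^q,(G_1+G_2)^{k-2})$ is admissible. Rescaling $A_2$
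so that $G_2$ dominates, we conclude that
\begin{equation}\label{eq:four}
T_s\bigl(A_1^p\gm{2t}B_1^q,\ (A_2^p\gm tB_2^q)^{k-2}\bigr)
\end{equation}
is admissible in all four variables.

Either argument of \eqref{eq:four} may be frozen and sent to $uu^*$. Put
$\sigma=\operatorname{sgn}(k-2)$. The second argument is
\[
(A_2^{\sigma p}\gm tB_2^{\sigma q})^{|k-2|}
=(B_2^{\sigma q}\gm{1-t}A_2^{\sigma p})^{|k-2|}.
\]
Since $t$ and $1-t$ are less than one, Lemma~\ref{lem:mean} shows that neither
$B_2$ nor $A_2$ is leading. It follows that $k\le3$ and
\begin{equation}\label{eq:signs}
\sigma p,\ \sigma q\in
\begin{cases}(0,1]&\text{in the concave case},\\
[-1,0)&\text{in the convex case}.\end{cases}
\end{equation}
To the first argument we apply Lemma~\ref{lem:mean}, or Lemma~\ref{lem:power}
when $t=1/2$. If $B_1$ is not leading, then $t\le1/2$. If it is leading, then
$t\ge1/2$ and $q\ge1$.

It remains to constrain $b$. The pair $(X\gm{2t}Y,G)$ takes every value
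$(F,G)\in\Pm\times\Pm$, as we see by choosing $X=GF^{-1}G$ and
$Y=X\gm{1/t}G$. If $b\ne0$, then \eqref{eq:flip} shows that
$\ip{u}{(D\gm{k-1}A_b^{-b})u}^s$ is admissible for all $D,u$. By
Lemma~\ref{lem:mean}, either $k<2$, $|b|\le1$ and $A_b$ is not leading, or
$k>2$, $b=-1$ and $A_b$ is leading.

We now combine these facts.
\begin{itemize}
\item In the concave case $q>0$, so $k>2$ by \eqref{eq:signs}. No variable is
leading, so $t\le1/2$ and $b=0$. This is R7.
\item In the convex case with $k>2$, we have $p,q<0$, and hence $t\le1/2$. By
\eqref{eq:three-degrees}, $A_p$ and $B$ have negative degree. So $b\ne0$, and
then $b=-1$. This is R8.
\item In the convex case with $k<2$, we have $p,q\in(0,1]$. Then $B_1$ is
leading, so $t\ge1/2$ and $q=1$. By \eqref{eq:three-degrees}, $b\in[0,1]$.
This is R9.
\end{itemize}
This completes the proof.
\end{proof}

\begin{corollary}\label{cor:divergence}
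On each of the sets {\rm R1--R10}, $\Phi_Q$ is a jointly convex quantum
divergence in the sense of Bhatia--Gaubert--Jain \cite{BGJ}.
\end{corollary}

\begin{proof}
The function $\Phi_Q$ is smooth and vanishes on the diagonal. If $A\ne B$,
pinching in an eigenbasis of $A-B$ produces two distinct diagonal matrices. On
such a pair $\Phi_Q$ is positive, by strict convexity or concavity of
$y^\alpha$. DPI gives $\Phi_Q(A,B)>0$. Thus the diagonal consists of minimum
points, where the first derivative vanishes and the Hessian is positive
semidefinite.
\end{proof}

\section{Quasi-geometric and spectral means}\label{sec:hiai}

Scalar inputs show that the traces of Hiai's means can be jointly concave only
for $\alpha<1$, and jointly convex only for $\alpha>1$. The next theorem gives
the exact regions. Part (a) and the last assertion of (c) are due to Hiai
\cite{Hiai2013,Hiai}, and are included to make the list complete.

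\begin{theorem}\label{thm:hiai}
Let $\alpha\in(0,\infty)\setminus\{1\}$ and $p>0$. Concavity and convexity are
understood in every matrix size.
\begin{enumerate}
\item[\rm(a)] $\Tr G_{\alpha,p}$ is jointly concave if and only if $\alpha<1$
and $p\le1$.
\item[\rm(b)] $\Tr G_{\alpha,p}$ is jointly convex if and only if
$1<\alpha\le2$ and $1/2\le p\le1$.
\item[\rm(c)] Each of $\Tr SG_{\alpha,p}$ and $\Tr\widetilde{SG}_{\alpha,p}$
is jointly concave if and only if $\alpha=1/2$ and $p\le1$. Neither is ever
jointly convex.
\end{enumerate}
In these regions the associated divergences satisfy DPI under all PTP maps.
Outside them, DPI fails under a partial trace.
\end{theorem}

\begin{proof}
We have $\Tr G_{\alpha,p}=T_{1/p}(I,A^p\gm\alpha B^p)$. For $\alpha\ne2$ this
is a reduced chain with $n=1$, $r=0$, $t_1=\alpha$ and $p_1=q=p$. The set R1
gives the region in (a). The sets R4 and R5 give $1<\alpha<2$ and
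$1/2\le p\le1$. No other set applies. For $\alpha=2$ the reduced form is
$T_{1/p}(A^{-p},B^{2p})$, and R3 gives $1/2\le p\le1$.

For the spectral means,
\begin{align*}
\Tr SG_{\alpha,p}
&=T_{1/p}\bigl(A^p,\ I\gm{2\alpha}(A^{-p}\gm{1/2}B^p)\bigr),\\
\Tr\widetilde{SG}_{\alpha,p}
&=T_{1/p}\bigl(A^{2(1-\alpha)p},\ A^{-p}\gm\alpha B^p\bigr).
\end{align*}
For $\alpha\ne1/2$ these are reduced chains of lengths two and one. Both have
$p_1<0<q$, which occurs in none of R1--R10. For $\alpha=1/2$ both reduce to
$T_{1/(2p)}(A^p,B^p)$, and R1 gives $p\le1$.

The last two assertions follow from Theorem~\ref{thm:main} and the proof of
its implication ${\rm(ii)}\Rightarrow{\rm(iii)}$.
\end{proof}

\begin{remark}
The geodesic R\'enyi functional of \cite{CCR}, with order $\beta>0$,
$\beta\ne1$, and parameter $0<\tau<1$, is the chain
$T_1(A^{\beta(1-\tau)},A^\tau\gm{1-\beta}B)$. For $\beta<1$ it lies in R1. For
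$\beta>1$ it equals
\[
T_1\bigl(A^{\beta(1-\tau)+2\tau},A^{-\tau}\gm{\beta-1}B^{-1}\bigr).
\]
This lies in R2 for $\beta\le2$, after deleting the mean when $\beta=2$, and
in none of the ten sets for $\beta>2$. So the DPI range obtained in \cite{CCR}
is exact, and the inequality extends to positive maps.
\end{remark}

\section{Concluding remarks}

In every case classified here, data processing comes from one of the two
inequalities in Theorem~\ref{thm:weights}, and complete positivity is never
needed. The relevant representation can be hidden. For example,
$T_{1/2}(A^{-1},(A\gm{1/3}B)^3)$ contains an inverse and a cube, yet it lies
in R7 and is jointly concave.

Theorem~\ref{thm:main} does not cover reduced chains of length at least three
that have both a repeated exponent and some $t_j>1$. The explicit list must be
enlarged there, since $B^q$ may be replaced in R7 by any weight. We do not
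know whether DPI remains equivalent to the representation by weights in
condition (v) for all such chains.

\end{document}
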